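\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\o{\omega}
\def\e{\varepsilon}
\def\per{{\rm per}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Does disorder speed up Fisher-KPP invasions?\\ Sharp comparisons between random and periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations going back to Shigesada and Kawasaki suggest that an irregular patchy habitat is invaded faster than a periodic one. We prove this at any contrast and for arbitrary stationary ergodic patterns. Among all two-phase media on the line with given mean patch lengths, the periodic one has the smallest Fisher-KPP spreading speed, and it is the only minimizer unless the coefficients satisfy one explicit identity. This is the one-dimensional case of an isoperimetric inequality, valid in every dimension, whose extremals are periodic stripes. On the line, we also show that the speed increases with the variability of independent patch lengths, and with all the correlation functions of a general growth rate. On planar grids, irregularity does not slow the invasion along the axes, but it can slow it along the diagonal.

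\medskip\noindent\textbf{Key words}: Fisher-KPP equation; spreading speed; random media; habitat fragmentation; stochastic orders; parallel sets.
\end{abstract}

\section{Introduction}

\subsection{Framework and hypotheses}

This paper is about the way the law of a random medium determines the speed at which it is invaded. The model is
\begin{equation}\label{Cauchy}
\partial_t u-\nabla\cdot\big(a(x,\o)\nabla u\big)=f(x,\o,u)\quad\hbox{in }(0,\infty)\times\R^N,
\end{equation}
with a compactly supported initial datum $0\le u_0\le1$, $u_0\not\equiv0$.

The group $\R^N$ acts ergodically on $(\Omega,\P)$ by measure-preserving maps $\pi_x$. A jointly measurable field $F$ is \emph{stationary} if $F(x,\o)=F(0,\pi_x\o)$. The diffusivity $a$ is stationary, with values in a compact subset of $(0,\infty)$. The reaction $f$ is measurable in $x$ and uniformly Lipschitz in $u$. It satisfies $f(x,\o,1)\le0$ and
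\begin{equation}\label{KPP}
c(x,\o)u-Ku^{1+\beta}\le f(x,\o,u)\le c(x,\o)u\quad\hbox{for }u\in[0,1],
\end{equation}
where $K,\beta>0$ and the growth rate $c$ is bounded and stationary. The coefficients may jump and $c$ may change sign, as they do in patch models. Solutions are weak solutions. A periodic medium is made stationary by a uniform random shift.

We use the ergodic theorem in the following form \cite{JKO}: if $F$ is stationary and integrable, then almost surely $F(\cdot/\e)\rightharpoonup\E[F]$ weakly in $L^1_{loc}$ as $\e\to0$. The number
\begin{equation}\label{Lambda}
\Lambda_1=\sup\Big\{\int_{\R^N}\big(c\varphi^2-a|\nabla\varphi|^2\big):\ \varphi\in C_c^\infty(\R^N),\ \int\varphi^2=1\Big\}
\end{equation}
is almost surely constant. We call the medium \emph{viable} if $\Lambda_1>0$.

\subsection{Definition of the spreading speed}

Since hostile patches are allowed, $u$ need not be bounded away from $0$ behind the front, so we follow a level set. A velocity $v\in\R^N$ is \emph{invaded} if there is $\eta>0$ such that, almost surely, for all $u_0$ and all $\delta>0$,
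$$\liminf_{t\to\infty}\ \max_{|x-tv|\le\delta t}u(t,x)\ge\eta .$$
For a unit vector $e$, the spreading speed $w^*(e)$ is the supremum of the $w$ such that every point of the segment $[0,we]$ is invaded. If $N=1$ we write $w^*=w^*(1)$. For positive reactions and regular coefficients this is the speed of Freidlin and G\"artner \cite{GF,BN}. Our upper bounds on $w^*$ all hold in the strong sense that $u\to0$ along faster rays.

\subsection{Known dependence results}

In periodic media, the speed exceeds that of the homogenized medium and increases when the medium is dilated \cite{BHR,Nadin10}. Its limits for small and large periods are known \cite{EHR,HNR}. Nadin \cite{Nadin15} carried the comparison and monotonicity results over to one-dimensional stationary ergodic media. For the linear problem, Rue\ss\ \cite{Ruess2} compared a potential with its conditional expectations, and Kubota \cite{Kubota} compared independent potentials with ordered one-site laws.

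These results change the values of a given medium, or its scale. They do not compare two random arrangements of the same habitats. In particular, they do not say whether a periodic model overestimates or underestimates the speed in a real landscape.

\subsection{Random versus periodic media}

This question has been studied numerically. Shigesada, Kawasaki and Teramoto \cite{SKT} computed the speed for periodically alternating patches. Shigesada and Kawasaki \cite{SK} then drew the patch lengths at random, keeping their means fixed, and saw the speed increase slightly with the variance. Nadin \cite{Nadin15} pointed out that so small an effect might be a numerical artefact. Kinezaki, Kawasaki and Shigesada \cite{KKS} reported an increase in planar landscapes with randomly shifted boundaries. Recently Marquis, Berestycki and Barthelemy \cite{MBB} observed that randomly arranged cells are invaded faster than alternating ones. They asked for a proof and for the size of the gain.

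We settle the one-dimensional questions, and we show what remains true, and what fails, in higher dimensions.

\section{Statement of the results}

\subsection{Comparison with periodic stripes}

A \emph{two-phase medium} consists of two disjoint stationary open sets $E_+,E_-$ with a common boundary $\Gamma$, such that $\Gamma$ has measure zero, $\R^N=E_+\cup\Gamma\cup E_-$, and $(a,c)$ equals a constant $(a_\pm,c_\pm)$ on $E_\pm$. Let $\theta_\pm=\P(0\in E_\pm)\in(0,1)$, and let $d=\pm{\rm dist}(\cdot,\Gamma)$ on $E_\pm$. We measure fragmentation by a number $s$ such that
\begin{equation}\label{E}
\P\big(r_1<d(0)<r_2\big)\le s\,(r_2-r_1)\quad\hbox{for all }r_1<r_2 .
\end{equation}
In other words, the surfaces parallel to $\Gamma$ have area at most $s$ per unit volume.

\begin{prop}\label{prop:edge}
Suppose that $\Gamma$ has finite $(N-1)$-dimensional measure $s$ per unit volume. Then (\ref{E}) holds with this $s$ in each of the following cases:
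\begin{enumerate}
\item $N=1$, or more generally $\Gamma$ is a union of parallel hyperplanes;
\item $N=2$ and $\Gamma$ is a smooth properly embedded curve with no closed component;
\item $\Gamma$ is a smooth properly embedded minimal hypersurface.
\end{enumerate}
\end{prop}

The reference medium is the periodic medium on the line with patch lengths $\ell_\pm=2\theta_\pm/s$. If $N=1$ and $s$ is the number of interfaces per unit length, then $\ell_\pm$ are the mean patch lengths. When the reference medium is viable, its speed is given by the formula of \cite{SKT}. Namely, $w_\per=\min_{\gamma>\Lambda_1}\gamma/\mu$, where $k_\pm^2=(\gamma-c_\pm)/a_\pm$ and $\mu>0$ solves
$$\cosh\mu(\ell_++\ell_-)=\cosh k_+\ell_+\cosh k_-\ell_-+\frac12\Big(\frac{a_+k_+}{a_-k_-}+\frac{a_-k_-}{a_+k_+}\Big)\sinh k_+\ell_+\sinh k_-\ell_- .$$

One relation between the coefficients is exceptional. With $\bar c=\E[c]$ and $\bar a=\E[1/a]^{-1}$, it reads
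\begin{equation}\label{D}
\bar c>0\quad\hbox{and}\quad \frac{c_\pm}{\bar c}+\frac{\bar a}{a_\pm}=2\quad\hbox{for both signs}.
\end{equation}
It was found in \cite{EHR} in the study of small periods. Under (\ref{D}), every one-dimensional arrangement has speed $2\sqrt{\bar a\bar c}$ (Lemma \ref{lem:D}). It never holds when the two phases differ and $(a_+-a_-)(c_+-c_-)\le0$, for instance when only $a$ or only $c$ varies.

\begin{thm}\label{thm:main}
Consider a two-phase medium in $\R^N$ satisfying (\ref{E}), and assume that the reference medium is viable. Then
$$w^*(e)\ge w_\per\quad\hbox{for every unit vector }e.$$
If (\ref{D}) fails, equality holds if and only if the medium consists of periodic stripes of widths $\ell_\pm$ orthogonal to $e$.
\end{thm}

No independence, mixing or smallness is assumed. On the line, the formula of \cite{SKT}, evaluated at the mean patch lengths, is therefore a sharp lower bound for all patchy habitats. In the plane, straight stripes are the slowest landscapes without islands for a given amount of habitat and a given edge length.

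For example, let cells of length $L$ take the growth rates $1\pm\sigma$ independently with probability $1/2$, as in \cite{MBB}. Then (\ref{E}) holds with $s=1/(2L)$, hence with $s=1/L$. This medium is strictly faster than the alternating one with patches of length $L$, and even than the one with patches of length $2L$.

For $N\ge2$, one cannot replace (\ref{E}) by a bound on the edge length in general. Perforating planar stripes by hostile discs of radius $\delta^3$ and spacing $\delta$ adds an edge length $O(\delta)$. Yet it makes $\Lambda_1$ negative if $\delta$ is small and the discs and the unfavourable stripes are hostile enough, by the crushed ice effect \cite{RT}.

\subsection{Dependence with respect to the patch lengths}

A \emph{renewal medium} is a stationary two-phase medium on the line whose successive patch lengths are independent, those of type $\pm$ being distributed as an integrable variable $X_\pm>0$. We write $X\le_{cx}\hat X$ if $\E F(X)\le\E F(\hat X)$ for all convex $F$. This forces the means to be equal. Quantities attached to a second medium carry a hat.

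\begin{thm}\label{thm:cx}
Consider two renewal media with the same $a_\pm,c_\pm$, the first one viable. If $X_+\le_{cx}\hat X_+$ and $X_-\le_{cx}\hat X_-$, then $w^*\le\hat w^*$. The inequality is strict unless the two media have the same law or (\ref{D}) holds.
\end{thm}

For lengths uniform on $[\ell_\pm-\sigma,\ell_\pm+\sigma]$, the speed is thus strictly increasing in $\sigma$ outside (\ref{D}). The increase seen in \cite{SK} is a real effect.

\subsection{Dependence with respect to the correlations}

The next result is not restricted to two phases.

\begin{thm}\label{thm:corr}
Consider two media on the line, the first one viable, in one of the following situations:
\begin{enumerate}
\item $a=\hat a$ is constant, and $V=c-c_0\ge0$, $\hat V=\hat c-c_0\ge0$ for a constant $c_0$;
\item $c=\hat c$ is constant, and $V=b_0-1/a\ge0$, $\hat V=b_0-1/\hat a\ge0$ for a constant $b_0$.
\end{enumerate}
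Assume that
\begin{equation}\label{moments}
\E\big[V(x_1)\cdots V(x_n)\big]\le\E\big[\hat V(x_1)\cdots\hat V(x_n)\big]\quad\hbox{for all $n$ and all }x_1,\dots,x_n.
\end{equation}
Then $w^*\le\hat w^*$, with strict inequality unless the two media have the same law.
\end{thm}

When $V$ takes two values, (\ref{moments}) says that any finite set of points is more likely to be entirely favourable in the second medium. So clustering speeds up the invasion.

As another example, let $V=F(\xi)$, with $F\ge0$ bounded and nondecreasing and $\xi$ a centred stationary ergodic Gaussian process of variance $1$. Write $F$ as a mixture of indicators of half-lines and apply Slepian's inequality \cite{Slepian}. This gives (\ref{moments}) whenever the covariance of $\hat\xi$ dominates that of $\xi$. Hence \emph{the speed is increasing in the covariance function}.

The proof also gives the size of the effect at small contrast. This is the classical weak disorder expansion of a Lyapunov exponent \cite{PF}.

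\begin{cor}\label{cor:weak}
Let $N=1$, $a=1$ and $c=1+\sigma\xi$, where $\xi$ is bounded, stationary and centred, with covariance $C$. Then
$$w^*=2+\frac{\sigma^2}4\int_\R e^{-2|x|}C(x)\,dx+O(\sigma^3).$$
\end{cor}

For independent cells of length $L$ and variance $1$, the coefficient of $\sigma^2$ is $\frac14\big(1-\frac{1-e^{-2L}}{2L}\big)$, whatever their bounded law. For alternating cells it is $\frac14\big(1-\frac{\tanh L}L\big)$. The first value is $0.0234$ at the mesh $L=0.1$ of \cite{MBB}, where $0.0243$ was measured.

\subsection{Random grids in the plane}

Let $\chi_1,\chi_2:\R\to\{+,-\}$ be independent stationary ergodic patterns, each with a positive finite number of interfaces per unit length. A \emph{grid} is a planar medium in which $(a,c)(x)$ is a function of $(\chi_1(x_1),\chi_2(x_2))$. This includes the striped, island and corridor geometries considered in \cite{KKS}. Replacing each patch length by its mean gives a periodic grid, whose speed we denote by $w_\per^*(e)$.

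\begin{thm}\label{thm:grid}
Assume that $\chi_2$ is a renewal pattern whose two mean lengths belong to the supports of the corresponding laws, and that the periodic grid is viable. Then $w^*(e_1)\ge w^*_\per(e_1)$.
\end{thm}

This covers uniformly distributed widths, along both axes. We do not discuss the equality case. In other directions the comparison can be reversed.

\begin{thm}\label{thm:counter}
Let $g$ be a nonconstant random variable with values in $[1/2,3/2]$ and mean $1$. Take a grid of square islands of side $4$, whose rows are separated by gaps of width $1$ and whose columns are separated by independent gaps distributed as $g$. Let $a=1$, $c=\kappa$ on the islands and $c=-M^2$ elsewhere. There are $\kappa,M>0$ such that
$$w^*(e)<w^*_\per(e)\quad\hbox{for }e=(1,1)/\sqrt2 .$$
\end{thm}

\section{Bounds on the speed through densities and fluxes}

\subsection{A lower bound in any dimension}

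A \emph{test pair} $(\rho,J)$ consists of a stationary function $\rho$ with values in a compact subset of $(0,\infty)$ and a stationary divergence-free vector field $J$, such that $\E[|\nabla\rho|^2+|J|^2]<\infty$. We set
$$G(\rho,J)=\E\Big[c\rho-\frac{a|\nabla\rho|^2}{4\rho}-\frac{|J|^2}{4a\rho}\Big].$$
The integrand is concave and positively homogeneous in $(\rho,\nabla\rho,J)$, hence superadditive. We will also add up pairs that vanish in places, with the convention $0/0=0$. Adding a small constant to $\rho$ then produces a test pair.

This functional comes from Donsker and Varadhan \cite{DV}. Schroeder \cite{Schroeder} and Rue\ss\ \cite{Ruess1} used it for Lyapunov exponents, and it is dual to the formulas of \cite{Nadin10,Nadin15}. We need it for the nonlinear equation with discontinuous coefficients and a growth rate of either sign, so we give a proof, based on the logarithmic transform of \cite{ES}.

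\begin{prop}\label{prop:test}
Let $(\rho,J)$ be a test pair with $\E[J]=w\,\E[\rho]\,e$ and $w>0$. If $G(\rho,J)\ge0$, then the medium is viable and $w^*(e)\ge w$. If $G(\rho,J)>0$, then $w^*(e)>w$.
\end{prop}

\begin{lem}\label{lem:rest}
One has $\Lambda_1=\sup_\rho G(\rho,0)/\E[\rho]$. In particular $\Lambda_1\ge\E[c]$.
\end{lem}

\noindent{\bf Proof.} Insert $\sqrt{\rho(x)}\,\zeta(\e x)$, $\zeta\in C_c^\infty$, in the Rayleigh quotient and let $\e\to0$. This gives $\Lambda_1\ge G(\rho,0)/\E[\rho]$.

Conversely, let $\lambda<\Lambda_1$. The supremum in (\ref{Lambda}) may be taken over a countable family. So there is a normalized $\varphi\in C_c^\infty$ such that the event
\begin{equation}\label{A}
A=\Big\{\int\big(c\varphi^2-a|\nabla\varphi|^2\big)>\lambda\Big\}
\end{equation}
has positive probability. Let $\rho=\e+\int\varphi(x-y)^2\,1_A(\pi_y\o)\,dy$. Then $\E[\rho]=\e+\P(A)$, and superadditivity gives $G(\rho,0)\ge\e\E[c]+\lambda\P(A)$. Let $\e\to0$. \hfill$\Box$

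\bigskip\noindent{\bf Proof of Proposition \ref{prop:test}.} Since $J\not\equiv0$, we have $G(\rho,0)>0$, so $\Lambda_1>0$. Moreover $G(\rho,tJ)\ge0$ for $t\in[0,1]$, and also for $t$ slightly above $1$ if $G(\rho,J)>0$. It is therefore enough to show that $v=\E[J]/\E[\rho]$ is invaded whenever $G(\rho,J)\ge0$ and $\Lambda_1>0$.

\smallskip\emph{Step 1: compactness.} Let $U^\e(t,x)=\e\ln u(t/\e,x/\e)\le0$. Below, the fields $a,c,\rho,J$ and $R=\nabla\rho$ are evaluated at $x/\e$. We have
\begin{equation}\label{HJ}
\partial_tU^\e=\e\nabla\cdot(a\nabla U^\e)+a|\nabla U^\e|^2+c^\e,\qquad |c^\e-c|\le Ke^{\beta U^\e/\e}.
\end{equation}
The function $u$ is a positive solution of a linear equation with bounded coefficients. The parabolic Harnack inequality in its global form \cite{AS} gives, for $\e\le\tau<t$,
\begin{equation}\label{Harnack}
U^\e(t,x)\ge U^\e(\tau,y)-C\Big(\frac{|x-y|^2}{t-\tau}+t-\tau+\e\Big).
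\end{equation}
Taking $(\tau,y)=(\e,0)$, we see that $U^\e$ is locally bounded in $\{t>0\}$.

Testing (\ref{HJ}) against the square of a cut-off function then bounds $\nabla U^\e$ in $L^2_{loc}$. Hence $\partial_tU^\e$ is locally bounded in $L^1(H^{-m})$ for large $m$. By the Aubin--Lions--Simon lemma \cite{Simon}, every sequence $\e\to0$ has a subsequence along which $U^\e\to U$ almost everywhere. The limit satisfies $U\ge-C(t+|x|^2/t)$.

\smallskip\emph{Step 2: $u$ is subexponential along the ray.} Fix $\delta>0$. Let $H$ be smooth, concave and nondecreasing, with $H=0$ on $[-\delta,\infty)$ and $H<0$ elsewhere. Let $\zeta\ge0$ be smooth with compact support in $\{t>0\}$. Multiply (\ref{HJ}) by $\rho H'(U^\e)\zeta$ and integrate. Using $\nabla\cdot J=0$ and dropping the nonnegative term that contains $-H''$, we get
\begin{align*}
-\iint H(U^\e)\,&(\rho\,\partial_t\zeta+J\cdot\nabla\zeta)\\
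&\ge\iint\zeta H'(U^\e)\Big(\rho a|\nabla U^\e|^2+(J-aR)\cdot\nabla U^\e+\rho c^\e\Big)-O(\e)\\
&\ge\iint\zeta H'(U^\e)\Big(\rho c^\e-\frac{|J-aR|^2}{4a\rho}\Big)-O(\e).
\end{align*}
Where $H'(U^\e)\ne0$ we have $|c^\e-c|\le Ke^{-\beta\delta/\e}$. Also $\E[J\cdot\nabla\rho/\rho]=\E[\nabla\cdot(J\ln\rho)]=0$, so the stationary field $\rho c-|J-aR|^2/(4a\rho)$ has mean $G(\rho,J)\ge0$.

The factors $H(U^\e)$ and $H'(U^\e)$ converge boundedly almost everywhere, and the stationary fields converge weakly in $L^1_{loc}$. We may thus pass to the limit:
$$(\partial_t+v\cdot\nabla)H(U)\ge0\quad\hbox{in the sense of distributions}.$$
For small $\tau$, we have $U\ge-\delta$ near $(\tau,\tau v)$. Hence $U\ge-\delta$ almost everywhere in a neighbourhood of the ray $\{(t,tv):t>0\}$.

In this neighbourhood, choose $(\tau,y)$ with $0<1-\tau\le\delta$ and $|y-\tau v|\le1-\tau$, at which $U^\e$ converges to a value at least $-\delta$. By (\ref{Harnack}), $\liminf U^\e(1,x_\e)\ge-C'\delta$ whenever $x_\e\to v$. Since $\delta$ and the sequence $\e$ were arbitrary,
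\begin{equation}\label{subexp}
u(T,x_T)=e^{-o(T)}\quad\hbox{whenever }x_T=Tv+o(T).
\end{equation}

\smallskip\emph{Step 3: return to order one.} Take $\lambda=\Lambda_1/2$ and $\varphi$, $A$ as in (\ref{A}), with $\varphi$ supported in a ball $B$. By the ergodic theorem there are points $y_T=Tv+o(T)$ with $\pi_{y_T}\o\in A$. The Dirichlet principal eigenvalue of $\nabla\cdot(a\nabla)+c$ on $y_T+B$ exceeds $\lambda$. Let $\varphi_T$ be the corresponding eigenfunction, with maximum $1$.

Choose $\eta\in(0,1)$ with $K\eta^\beta\le\lambda/2$, and let $m_T=\inf_{y_T+B}u(T,\cdot)$, which is $e^{-o(T)}$ by (\ref{subexp}). By (\ref{KPP}), the function $\min\{m_Te^{\lambda(t-T)/2},\eta\}\,\varphi_T$ is a subsolution on $y_T+B$ for $t\ge T$. For any fixed $\delta>0$ and all large $T$, the maximum of $u((1+\delta)T,\cdot)$ on $y_T+B$ is therefore at least $\eta$. So $v$ is invaded. \hfill$\Box$

\subsection{The exact speed on the line}

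Let $N=1$ and $\gamma>\Lambda_1$. We recall some facts of Sturm--Liouville theory. The equation
\begin{equation}\label{ode}
(ay')'+cy=\gamma y
\end{equation}
has positive solutions $\psi$ and $\phi$, square integrable near $-\infty$ and $+\infty$ respectively, and unique up to constant factors. The functions $q=a\psi'/\psi$ and $p=-a\phi'/\phi$ are stationary, and $q(x)$ depends only on the medium to the left of $x$. They satisfy
\begin{equation}\label{Riccati}
q'=\gamma-c-q^2/a,\qquad -p'=\gamma-c-p^2/a,
\end{equation}
and they are bounded, because large solutions of these equations blow up in one direction. The diagonal of the Green function is
$$\rho_\gamma(x)=\frac1{q(x)+p(x)}=\sup\Big\{\varphi(x)^2:\int\big(a\varphi'^2+(\gamma-c)\varphi^2\big)\le1\Big\}.$$
The last formula shows that $\rho_\gamma$ is bounded, depends continuously on $\gamma$ in the uniform norm, and tends to $0$ uniformly as $\gamma\to\infty$. Since $\rho_\gamma'/\rho_\gamma=(q-p)/a$ has mean zero, we may set
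$$\mu(\gamma)=\E[q/a]=\E[p/a]=\E\big[1/(2a\rho_\gamma)\big]>0 .$$
This is the exponential rate of growth of $\psi$ and of decay of $\phi$. The next statement is the Freidlin--G\"artner formula under our hypotheses.

\begin{prop}\label{prop:1D}
In a viable medium on the line, $w^*=\inf_{\gamma>\Lambda_1}\gamma/\mu(\gamma)$. More precisely, one of the following holds:
\begin{enumerate}
\item[(i)] there is $\gamma^*>\Lambda_1$ with $G(\rho_{\gamma^*},1)=0$, and $w^*=\gamma^*/\mu(\gamma^*)=1/\E[\rho_{\gamma^*}]$;
\item[(ii)] $w^*=\lim_{\gamma\downarrow\gamma^*}\gamma/\mu(\gamma)$ with $\gamma^*=\Lambda_1$.
\end{enumerate}
Periodic media satisfy (i).
\end{prop}

\noindent{\bf Proof.} The supersolutions $Ce^{\gamma t}\phi$ give $w^*\le\inf\gamma/\mu(\gamma)$.

Write $\rho=\rho_\gamma$. From $a\rho'=\rho(q-p)$ and $1=\rho(q+p)$ we get
$$\frac{a\rho'^2}{4\rho}+\frac1{4a\rho}=\frac{\rho(q^2+p^2)}{2a}.$$
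Add the two equations (\ref{Riccati}), multiply by $\rho/2$ and integrate by parts. This gives $\E[(\gamma-c)\rho]=\E[\rho qp/a]$. Hence
\begin{equation}\label{Gformula}
G(\rho_\gamma,1)=\gamma\E[\rho_\gamma]-\mu(\gamma).
\end{equation}
This is continuous in $\gamma$. It is negative for large $\gamma$, because $G(\rho,1)\le\E[c\rho-1/(4a\rho)]$. If it vanishes somewhere, Proposition \ref{prop:test} gives (i).

Otherwise it is always negative. Let $0<\lambda<\Lambda_1<\gamma$. Lemma \ref{lem:rest} provides $\tilde\rho$ with $\E[\tilde\rho]=1$ and $G(\tilde\rho,0)\ge\lambda$. Set $\tau=-G(\rho_\gamma,1)/\lambda$. Then $G(\rho_\gamma+\tau\tilde\rho,1)\ge0$ and $\E[\rho_\gamma+\tau\tilde\rho]\le\mu(\gamma)/\lambda$. So $w^*\ge\lambda/\mu(\gamma)$, and (ii) follows.

In a periodic medium, Floquet theory gives $\mu(\gamma)\to0$ as $\gamma\downarrow\Lambda_1$. This excludes (ii). \hfill$\Box$

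\begin{lem}\label{lem:D}
A viable two-phase medium on the line satisfies (i) with $\rho_{\gamma^*}$ constant if and only if (\ref{D}) holds. In that case $w^*=2\sqrt{\bar a\bar c}$.
\end{lem}

\noindent{\bf Proof.} By (\ref{Riccati}), $\rho_\gamma$ is constant exactly when $a(\gamma-c)$ is a positive constant $z^2$. Then $q=p=z$, $\mu=z/\bar a$ and $\gamma=\bar c+z^2/\bar a$. The quantity (\ref{Gformula}) vanishes if and only if $\gamma=2z^2/\bar a$, that is, $\gamma=2\bar c$ and $z^2=\bar a\bar c$. The identity $a(2\bar c-c)=\bar a\bar c>0$ is (\ref{D}). \hfill$\Box$

\section{Proof of the dependence results}

\subsection{Proof of the comparison with stripes}

We fold the random medium onto half a period of the reference medium, by a map that preserves the measure and does not increase distances. Test functions depending on the distance to the boundary go back to P\'olya's method of interior parallels \cite{Polya}.

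\bigskip\noindent{\bf Proof of Theorem \ref{thm:main}.} Let $h_\pm=\theta_\pm/s=\ell_\pm/2$ and
\begin{equation}\label{fold}
\Psi(r)=\frac1s\,\P\big(d(0)\le r\big)-h_-,\qquad\Phi(x)=\Psi(d(x)).
\end{equation}
By (\ref{E}), $\Psi$ is nondecreasing and $1$-Lipschitz, with $\Psi(0)=0$. The field $\Phi$ is stationary and $|\nabla\Phi|=\Psi'(d)\le1$ almost everywhere. Since the law of $d(0)$ has no atom, $\Phi(0)$ is uniform on $I=[-h_-,h_+]$. Finally, $\pm\Phi>0$ almost everywhere on $E_\pm$.

Place the reference medium $(a_0,c_0)$ so that $(-2h_-,0)$ and $(0,2h_+)$ are patches of types $-$ and $+$. Then $(a,c)=(a_0,c_0)\circ\Phi$ almost everywhere. Let $\rho_0$ be the function $\rho_{\gamma^*}$ of the reference medium. It is even about the midpoints $-h_-$ and $h_+$, so averages over $I$ and over a period coincide.

Set $\rho=\rho_0\circ\Phi$ and $J=e$. Then $\E[\rho]=1/w_\per$. Comparing term by term with the identity $G(\rho_0,1)=0$ of the reference medium, we find
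\begin{equation}\label{gain}
G(\rho,e)=\E\Big[\frac{a\,\rho_0'(\Phi)^2}{4\rho}\big(1-|\nabla\Phi|^2\big)\Big]\ge0 .
\end{equation}
Proposition \ref{prop:test} gives $w^*(e)\ge w_\per$. For the periodic stripes orthogonal to $e$, the one-dimensional supersolutions give equality.

\smallskip Assume now that $w^*(e)=w_\per$ and that (\ref{D}) fails. We may take $e=e_1$. By Proposition \ref{prop:test},
\begin{equation}\label{opt}
G(\rho,J)\le0\quad\hbox{for every admissible $J$ with }\E[J]=e_1 .
\end{equation}

\emph{The derivative $\rho_0'$ does not vanish inside $I$.} On a patch, $\rho_0$ is a product of two solutions of $y''=k_\pm^2y$, so $\rho_0'''=4k_\pm^2\rho_0'$. Since $\rho_0'$ vanishes at the midpoint, it is a multiple of $\sinh(2k_\pm t)/k_\pm$, where $t$ is the distance to the midpoint (read $2t$ if $k_\pm=0$).

This function has no zero for $0<t\le h_\pm$. Indeed, if $k_\pm$ is imaginary, the positivity of $\psi$ on the closed patch forces $2|k_\pm|h_\pm<\pi$. As $a_0\rho_0'$ is continuous at $0$, either $\rho_0$ is constant or $a_0\rho_0'$ has a strict sign inside $I$. Lemma \ref{lem:D} excludes the first possibility. Together with (\ref{gain}) and (\ref{opt}), this yields $\Psi'(d)=1$ almost surely.

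\emph{The medium is layered.} Let $j\ge2$, let $\zeta$ be an even mollifier, and set $m=\zeta*(1/(a\rho))$ and $h=\zeta*\partial_jm$. The field $\tilde J=\partial_jh\,e_1-\partial_1h\,e_j$ is stationary, divergence-free and centred. By (\ref{gain}) and (\ref{opt}), the function $t\mapsto G(\rho,e_1+t\tilde J)$ is maximal at $t=0$. Hence
$$0=\E\big[\partial_jh/(a\rho)\big]=-\E\big[(\partial_jm)^2\big].$$
So $a\rho$ depends only on $x_1$. On almost every hyperplane $\{x_1={\rm const}\}$, the continuous function $\rho$ then takes at most two values, and is thus constant. Since $\rho_0$ is strictly monotone on $I$, $\Phi$ depends only on $x_1$. The sets $E_\pm$ are therefore unions of layers orthogonal to $e_1$.

\emph{The layers are periodic.} The density of $d(0)$ at $\pm r$ is twice the number, per unit length, of layers of type $\pm$ wider than $2r$. It is nonincreasing in $r$. It equals $s\Psi'$, which takes only the values $0$ and $s$, and its mass on each side is $sh_\pm$. So it equals $s$ on $I$ and vanishes elsewhere. This means that every layer of type $\pm$ has width $2h_\pm$. \hfill$\Box$

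\bigskip\noindent{\bf Proof of Proposition \ref{prop:edge}.} We may assume $0\le r_1<r_2$. Case 1 follows from the formula for the density of $d(0)$ just used.

In case 2 we use the inequality of Sz.-Nagy and Hartman \cite{Nagy,Hartman}: in a bounded simply connected planar domain $D$ with smooth boundary, almost every level set of ${\rm dist}(\cdot,\partial D)$ has length at most that of $\partial D$. By the coarea formula,
$$\big|\{x\in D:r_1<{\rm dist}(x,\partial D)<r_2\}\big|\le(r_2-r_1)\,\mathcal H^1(\partial D).$$
Rounding the corners extends this to piecewise smooth Jordan domains. For almost every $R$, the set $\Gamma\cap B_R$ is a finite union of disjoint cross-cuts, which divide the disc $B_R$ into such domains. Summing over those contained in $E_+$ gives
$$\big|\{r_1<d<r_2\}\cap B_{R-r_2}\big|\le(r_2-r_1)\big(\mathcal H^1(\Gamma\cap B_R)+2\pi R\big).$$
Divide by $|B_R|$ and let $R\to\infty$.

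In case 3, a point at distance $r$ from $\Gamma$ lies on the normal through a nearest point, where the principal curvatures satisfy $1-r\kappa_i\ge0$. The Jacobian of the normal map there is $\prod(1-r\kappa_i)$. It is at most $1$ by the arithmetic-geometric mean inequality, since $\sum\kappa_i=0$. The area formula gives (\ref{E}). \hfill$\Box$

\subsection{Proof of the monotonicity with respect to the patch lengths}

We show that the logarithm of a Wronskian is concave in each patch length. We then exchange the lengths one at a time, as van den Berg and Kesten \cite{BK} do with passage times.

\bigskip\noindent{\bf Proof of Theorem \ref{thm:cx}.} We use the Palm version of the media, in which a patch of type $+$ starts at the origin. Fix $\gamma>\hat\Lambda_1$ and let $Z_\pm=a_\pm(\gamma-c_\pm)$. On a patch, the first equation in (\ref{Riccati}) reads
\begin{equation}\label{flow}
a_\pm q'=Z_\pm-q^2 .
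\end{equation}
Let $Z_1\le Z_2$ be the numbers $Z_\pm$ in increasing order, and call the phases $1$ and $2$ accordingly. By Lemma \ref{lem:rest}, $Z_2=z^2$ with $z>0$. A solution of (\ref{flow}) defined on all of $\R$ satisfies $|q|\le z$, since otherwise it blows up in one direction. Let $\Sigma_\pm$ be the convex hull of the support of $\hat X_\pm$. It contains the support of $X_\pm$.

\smallskip\emph{Step 1: invariant intervals.} We claim that there are $m_\pm\in(-z,z]$ with the following property. For $\ell\in\Sigma_\pm$, the flow of (\ref{flow}) across a patch of type $\pm$ and length $\ell$ maps $[m_\pm,z]$ into $[m_\mp,z]$, and along the way
\begin{equation}\label{between}
Z_1\le q^2\le Z_2 .
\end{equation}

If $Z_1\ge0$, take $m_\pm=\sqrt{Z_1}$. If $Z_1<0$, let $m_\pm$ be the essential infimum of $\hat q$ at the left end of a patch of type $\pm$. That value of $\hat q$ is independent of the length of the patch. So the flow sends $m_\pm$ to a value at least $m_\mp$, for every $\ell$ in the support of $\hat X_\pm$. Solutions of a scalar autonomous equation are monotone in time and in their initial value. The property therefore extends to $\Sigma_\pm$ and to $[m_\pm,z]$.

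Finally, when $Z_1<0$ the flow of phase $1$ is strictly decreasing, so $m_1>m_2\ge-z$. The flow of phase $2$ fixes $-z$, so $m_2=-z$ would give $m_1\le-z$. This proves the claim.

\smallskip\emph{Step 2: the Wronskian.} Lay down $2n$ alternating patches on $[0,L_n]$, with lengths $\ell_i$ in the appropriate sets $\Sigma_\pm$. Let $y$ and $\bar y$ solve (\ref{ode}) with
$$y(0)=1,\quad ay'(0)=z,\qquad \bar y(L_n)=1,\quad -a\bar y'(L_n)=z .$$
From now on $q=ay'/y$ and $p=-a\bar y'/\bar y$. By Step 1, applied from left to right and from right to left, $y$ and $\bar y$ are positive and both $q$ and $p$ satisfy (\ref{between}). Their Wronskian is
$$D(\ell_1,\dots,\ell_{2n})=y\bar y\,(q+p)=y(L_n)\big(q(L_n)+z\big),$$
and the last factor lies in $[m_++z,2z]\subset(0,\infty)$.

In particular, (\ref{ode}) has a positive solution on the half-line in the first medium. So $\Lambda_1\le\gamma$, and hence $\Lambda_1\le\hat\Lambda_1$.

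In either medium, normalize $\psi(0)=1$. Then $y\ge\psi$ on $[0,\infty)$ because $a\psi'(0)\le z$, and $y$ is a linear combination of $\psi$ and $\phi$. Hence $x^{-1}\ln y(x)$ tends to the Lyapunov exponent. Since $|\ln D|\le C(1+L_n)$, we obtain for the first medium
\begin{equation}\label{limit}
\frac1n\,\E[\ln D]\longrightarrow\E[X_++X_-]\;\mu(\gamma),
\end{equation}
and likewise for the second, with the same prefactor.

\smallskip\emph{Step 3: concavity.} Let $(a,Z)$ be the values on the $i$-th patch. Its transfer matrix, acting on $(y,ay')$, is $\exp(\ell_iB)$ with $B=\frac1a\left(\begin{smallmatrix}0&1\\Z&0\end{smallmatrix}\right)$. Thus $\partial_{\ell_i}D=y\bar y(Z+qp)/a$ and $\partial_{\ell_i}^2D=ZD/a^2$, where $q$ and $p$ are evaluated at any one point of the patch. It follows that
\begin{equation}\label{Hess}
\partial_{\ell_i}^2\ln D=-\frac{(Z-q^2)(Z-p^2)}{a^2(q+p)^2}.
\end{equation}
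As $Z$ is either $Z_1$ or $Z_2$, (\ref{between}) shows that this is nonpositive.

Replace the independent lengths of the first medium, one at a time, by those of the second. Each replacement does not increase $\E[\ln D]$. By (\ref{limit}), $\hat\mu(\gamma)\le\mu(\gamma)$ for all $\gamma>\hat\Lambda_1$. Proposition \ref{prop:1D} gives $w^*\le\hat w^*$.

\smallskip\emph{Step 4: strict inequality.} Assume that the laws differ and that (\ref{D}) fails. Let $\gamma^*$ be given by Proposition \ref{prop:1D} for the second medium.

We first check that $Z_+\ne Z_-$ at $\gamma^*$. A positive common value would give $\gamma^*>\max c_\pm\ge\hat\Lambda_1$ and a constant $\hat\rho_{\gamma^*}$, contradicting Lemma \ref{lem:D}. A common value $0$ would give $\hat\mu(\gamma)\to0$ as $\gamma\downarrow\gamma^*$, and so $\hat w^*=\infty$. A negative one is excluded by Lemma \ref{lem:rest}. The same lemma then shows that $Z_2>0$ at $\gamma^*$.

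Fix a small $\e>0$, and suppose that $\ell_{i-1},\ell_{i+1}\ge\e$ and $\ell_i\le1/\e$. We claim that $|Z-q^2|\ge\delta$ on the $i$-th patch, with $\delta>0$ uniform for $\gamma>\gamma^*$ close to $\gamma^*$. Since $(Z-q^2)'=-2(q/a)(Z-q^2)$ there, it is enough to find one such point. There are three cases.
\begin{itemize}
\item If $Z_1\ge0$ at $\gamma^*$, the previous patch moves $q\in[\sqrt{Z_1},z]$ a definite distance away from $\sqrt Z$.
\item If $Z_1<0$ at $\gamma^*$ and $Z=Z_1$, then $|Z-q^2|\ge|Z_1|$.
\item If $Z_1<0$ at $\gamma^*$ and $Z=Z_2$, then $q$ decreases by a definite amount $\delta'$ on each neighbouring patch, while staying in $[-z,z]$. So $q\le z-\delta'$ at the left end and $q\ge-z+\delta'$ at the right end. Hence $|q|\le z-\min(\delta',z)$ somewhere on the patch.
\end{itemize}
The same bound holds for $p$, and $q+p\le2z$. So (\ref{Hess}) is at most $-\delta''<0$.

Say that $X_+$ and $\hat X_+$ have different laws. For small $\e$, both neighbours of an interior patch of type $+$ have length at least $\e$ with probability at least $1/2$. The replacement of that patch then lowers $\E[\ln D]$ by at least
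$$\frac{\delta''}2\int_0^{1/\e}\big(\E(\hat X_+-t)_+-\E(X_+-t)_+\big)\,dt,$$
which is positive for small $\e$. By (\ref{limit}), $\mu-\hat\mu$ stays bounded away from $0$ as $\gamma\downarrow\gamma^*$. Therefore $w^*<\hat w^*$. \hfill$\Box$

\subsection{Proof of the monotonicity with respect to the correlations}

\noindent{\bf Proof of Theorem \ref{thm:corr}.} Consider the first situation, and rescale $x$ so that $a=1$. Fix $\gamma>\hat\Lambda_1\ge c_0$ and let $k=\sqrt{\gamma-c_0}$. The substitution $q=k-r$ turns (\ref{Riccati}) into $r'=-2kr+V+r^2$. Bounded solutions of this equation satisfy
\begin{equation}\label{fixed}
r=\mathcal K(V+r^2),\qquad\mathcal KF(x)=\int_{-\infty}^xe^{-2k(x-y)}F(y)\,dy .
\end{equation}
Define $r_1=\mathcal KV$ and $r_n=\mathcal K\sum_{j=1}^{n-1}r_jr_{n-j}$. By monotone convergence, $r_\infty=\sum r_n$ is the smallest solution of (\ref{fixed}) with values in $[0,\infty]$. By induction,
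\begin{equation}\label{kernel}
\E[r_n]=\int_{(-\infty,0)^n}K_n(k;x_1,\dots,x_n)\,\E\big[V(x_1)\cdots V(x_n)\big]\,dx,
\end{equation}
where the kernels $K_n$ are positive, nonincreasing in $k$, and independent of the medium.

In any medium with $\Lambda_1<\gamma$, the function $k-q$ is a bounded solution of (\ref{fixed}), so $r_\infty\le k-q$. Then $\exp\int_0^x(k-r_\infty)$ solves (\ref{ode}) and is at most $\psi/\psi(0)$ for $x<0$. It is thus a multiple of $\psi$. Hence $r_\infty=k-q$ and
\begin{equation}\label{series}
\mu(\gamma)=k-\sum_{n\ge1}\E[r_n].
\end{equation}

This applies to the second medium. By (\ref{moments}) and (\ref{kernel}), $\E[r_\infty]\le\E[\hat r_\infty]<\infty$. So $r_\infty$ is finite, and $\exp\int_0^x(k-r_\infty)$ is a positive solution of (\ref{ode}) in the first medium. It follows that $\Lambda_1\le\gamma$, and hence $\Lambda_1\le\hat\Lambda_1$. Now (\ref{series}) applies to both media and gives $\hat\mu\le\mu$. So $w^*\le\hat w^*$.

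Bounded fields are determined in law by their moments. If the laws differ, one of the inequalities (\ref{moments}) is therefore strict. The moments are continuous and translation invariant, so it is strict on an open subset of $(-\infty,0)^n$. By (\ref{kernel}), $\mu-\hat\mu$ is bounded away from $0$ for bounded $\gamma$. Thus $w^*<\hat w^*$.

In the second situation, $\Lambda_1=\hat\Lambda_1=c$. For $\gamma>c$ we have $q>0$, and the function $Q=(\gamma-c)/q$ satisfies
$$Q'=(\gamma-c)b_0-(\gamma-c)V-Q^2,\qquad\E[Q]=\E[q/a]=\mu(\gamma).$$
So (\ref{series}) holds with $k^2=(\gamma-c)b_0$ and with $V$ replaced by $(\gamma-c)V$. Since $\hat\mu\le k$, we have $\gamma^*>c$ for the second medium, and the same argument applies. \hfill$\Box$

\bigskip\noindent{\bf Proof of Corollary \ref{cor:weak}.} Take $V=\sigma\xi$ and $k=\sqrt{\gamma-1}$. For $k$ near $1$ and small $\sigma$, the series $\sum r_n$ converges uniformly and its tail beyond $n=2$ is $O(\sigma^3)$. Its sum is smaller than $k$ in absolute value, so it equals $k-q$. We have $\E[r_1]=0$ and
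$$\E[r_2]=\frac{\E[r_1^2]}{2k}=\frac{\sigma^2}{8k^2}\int_\R e^{-2k|x|}C(x)\,dx .$$
The bound $\mu(\gamma)\le\sqrt{\gamma-\inf c}$ confines the minimization of $\gamma/\mu(\gamma)$ to a neighbourhood of $\gamma=2$. There $\gamma/\sqrt{\gamma-1}$ has a nondegenerate minimum, and the expansion follows. \hfill$\Box$

\subsection{Proof of the results on grids}

\noindent{\bf Proof of Theorem \ref{thm:grid}.} \emph{Step 1: the periodic grid.} This grid is symmetric about the mid-line of each horizontal or vertical layer. For $\lambda\ge0$, let $k(\lambda)$ be the principal eigenvalue for which
$$\nabla\cdot(a\nabla\phi)+c\phi=k(\lambda)\phi$$
has a positive solution with $e^{\lambda x_1}\phi$ periodic. It is simple and analytic in $\lambda$, with $k(0)>0$ and $k(\lambda)\ge\E[c]+\lambda^2\inf a$. Choose $\lambda$ minimizing $k(\lambda)/\lambda$, and call the minimum $w$. The supersolution $Ce^{kt}\phi$ gives $w^*_\per(e_1)\le w$.

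Let $\psi$ be the reflection of $\phi$ about a vertical mid-line. Set $\rho_0=\phi\psi$ and $J_0=a(\phi\nabla\psi-\psi\nabla\phi)$. These fields are periodic and $\nabla\cdot J_0=0$. Multiplying the equation for $\phi$ by $\psi$ gives $\E[(c-k)\rho_0]=\E[a\nabla\phi\cdot\nabla\psi]$. Therefore
$$G(\rho_0,J_0)=k\E[\rho_0]-\tfrac12\E\big[J_0\cdot\nabla\ln(\psi/\phi)\big]=k\E[\rho_0]-\lambda\E[J_{0,1}].$$
First-order perturbation gives $\E[J_{0,1}]=k'(\lambda)\E[\rho_0]$, and $k'(\lambda)=k/\lambda$ at the minimum. So $G(\rho_0,J_0)=0$ and $\E[J_{0,1}]=w\E[\rho_0]$.

By simplicity of the eigenvalue, $\rho_0$ and $J_{0,1}$ are even, and $J_{0,2}$ is odd, about every mid-line. In particular no flux crosses a horizontal mid-line.

\smallskip\emph{Step 2: random columns.} Keep the rows periodic and let the columns follow $\chi_1$. Let $\Phi(x_1)$ be the map (\ref{fold}) for $\chi_1$. Put the vertical mid-lines of the periodic grid at $x_1=-h_-$ and $x_1=h_+$. Define
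$$\rho=\rho_0(\Phi,x_2),\qquad J=\big(J_{0,1}(\Phi,x_2),\ \Phi'J_{0,2}(\Phi,x_2)\big).$$
The stream function of $J$ is that of $J_0$ composed with $(\Phi,x_2)$. So $\nabla\cdot J=0$, and $J_2$ has mean zero at every height. Since $\Phi$ is uniform on a half-period and $|\Phi'|\le1$, we get $\E[\rho]=\E[\rho_0]$, $\E[J]=w\E[\rho]e_1$ and $G(\rho,J)\ge0$. Fix $t\in(0,1)$ and replace $J$ by $tJ$, so that now $G(\rho,J)>0$.

\smallskip\emph{Step 3: random rows.} Let $P$ be the vertical period, and let $S$ be a horizontal strip of $n$ periods bounded by mid-lines. Let $\zeta(x_2)$ equal $1$ on $S$ and decrease to $0$ within one period. The pair $(\rho_n,J_n)=(\zeta^2\rho,1_SJ)$ is still divergence-free, and it is supported in a finite block of rows. Take expectations over $\chi_1$ and integrate in $x_2$. The mass, the flux and the integrand of $G$ then give
$$nP\,\E[\rho]+O(1),\qquad nP\,\E[J],\qquad nP\,G(\rho,J)+O(1).$$

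By the hypothesis on $\chi_2$, for every $\e>0$ there is a positive density of blocks of rows of the same types whose widths are within a factor $1\pm\e$ of the periodic ones. For each such block, let $T$ be the piecewise affine map onto the periodic block that matches the rows. The pair
$$\rho_n(x_1,T(x_2)),\qquad\big(T'J_{n,1},\,J_{n,2}\big)(x_1,T(x_2))$$
is divergence-free and has the same flux. The other two quantities change by $O(\e n)$.

Sum these pairs over all such blocks, and add a small constant to the density. For $n$ large and $\e$ small, superadditivity shows that the result is a test pair for the random grid with $G>0$. Its velocity is parallel to $e_1$ and as close to $twe_1$ as we wish. Proposition \ref{prop:test} gives $w^*(e_1)\ge tw$, and we let $t\to1$. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{thm:counter}.} By strict convexity, $\nu=\E\sqrt{1+g^2}>\sqrt2$. The Dirichlet principal eigenvalue of an island is $\lambda=\kappa-\pi^2/8$. Fix $\kappa$ so large that $\lambda/\sqrt2>\kappa/\nu$.

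\smallskip\emph{Upper bound for the random grid.} Let $g_i$ be the gap between columns $i$ and $i+1$. On the island of index $(i,j)$, set $h=H_i+j/\sqrt2$, where
$$H_0=0,\qquad H_{i+1}-H_i=\sqrt{1+g_i^2}-1/\sqrt2\in(0,g_i].$$
Horizontal, vertical and diagonal neighbours are at distances $g_i$, $1$ and $\sqrt{1+g_i^2}$, and $h$ varies by no more than this between them. If the larger index difference between two islands is $n\ge2$, their distance is at least $4(n-1)\ge2n$, while $h$ varies by at most $n\sqrt{13}/2<2n$.

So $h$ extends to a $1$-Lipschitz function on $\R^2$ that is constant on each island. Hence $c+M^2|\nabla h|^2\le\kappa$, and the weighted energy estimate reads
$$\frac d{dt}\int u^2e^{2Mh}\le2\int\big(c+M^2|\nabla h|^2\big)u^2e^{2Mh}\le2\kappa\int u^2e^{2Mh}.$$
By local parabolic estimates, $u(t,x)\le Ce^{\kappa t-Mh(x)}$ for $t\ge1$. The law of large numbers gives $h(re)/r\to\nu/(5\sqrt2)$. Therefore
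\begin{equation}\label{upper}
w^*(e)\le\frac{5\sqrt2\,\kappa}{M\nu}.
\end{equation}

\emph{Lower bound for the periodic grid.} Take a diagonal line through the corners of the islands, and let $(\sigma,\tau)$ be coordinates along and across it. In each period, of length $5\sqrt2$, the line spends a length $\sqrt2$ outside the islands. Let $\Sigma$ be the $\e$-neighbourhood of this set of values of $\sigma$. Choose $\zeta\in C_c^\infty(-\e,\e)$ with $\int\zeta^2=1$, and set
$$\rho=\zeta(\tau)^2\Big(\frac1{2M}+{\rm dist}(\sigma,\Sigma)\Big),\qquad J=\zeta(\tau)^2e .$$
Repeat this periodically on the parallel diagonals. For $\sigma\notin\Sigma$, the support of $\rho$ lies in the islands.

Consider one $5\times5$ cell, with $\e$ fixed and $M\to\infty$. The mass is $O(1)$ and the flux is $5\sqrt2\,e$. The integral of the integrand of $G$ is at least $-M(\sqrt2+2\e)-O(\ln M)$.

Add to $\rho$ the constant $M^{-2}$ and, on each island, $m\varphi^2$, where $\varphi$ is the normalized Dirichlet eigenfunction. The last term contributes $\lambda m$ per cell. By superadditivity, $G\ge0$ for some $m=M(\sqrt2+2\e)/\lambda+O(\ln M)$. Proposition \ref{prop:test} gives
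$$\liminf_{M\to\infty}M\,w^*_\per(e)\ge\frac{5\sqrt2\,\lambda}{\sqrt2+2\e}.$$
For small $\e$ this exceeds $5\sqrt2\,\kappa/\nu$. Comparing with (\ref{upper}) for large $M$ concludes the proof. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{AS} D. G. Aronson, J. Serrin, Local behavior of solutions of quasilinear parabolic equations, Arch. Rational Mech. Anal. 25 (1967).
\bibitem{BHR} H. Berestycki, F. Hamel, L. Roques, Analysis of the periodically fragmented environment model II, J. Math. Pures Appl. 84 (2005).
\bibitem{BN} H. Berestycki, G. Nadin, Spreading speeds for one-dimensional monostable reaction-diffusion equations, J. Math. Phys. 53 (2012).
\bibitem{BK} J. van den Berg, H. Kesten, Inequalities for the time constant in first-passage percolation, Ann. Appl. Probab. 3 (1993).
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, Proc. Natl. Acad. Sci. USA 72 (1975).
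\bibitem{EHR} M. El Smaily, F. Hamel, L. Roques, Homogenization and influence of fragmentation in a biological invasion model, Discrete Contin. Dyn. Syst. 25 (2009).
\bibitem{ES} L. C. Evans, P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, Indiana Univ. Math. J. 38 (1989).
\bibitem{GF} J. G\"artner, M. Freidlin, On the propagation of concentration waves in periodic and random media, Soviet Math. Dokl. 20 (1979).
\bibitem{HNR} F. Hamel, G. Nadin, L. Roques, A viscosity solution method for the spreading speed formula in slowly varying media, Indiana Univ. Math. J. 60 (2011).
\bibitem{Hartman} P. Hartman, Geodesic parallel coordinates in the large, Amer. J. Math. 86 (1964).
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, Homogenization of Differential Operators and Integral Functionals, Springer, 1994.
\bibitem{KKS} N. Kinezaki, K. Kawasaki, N. Shigesada, The effect of the spatial configuration of habitat fragmentation on invasive spread, Theor. Popul. Biol. 78 (2010).
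\bibitem{Kubota} N. Kubota, Strict comparison for the Lyapunov exponents of the simple random walk in random potentials, arXiv:2010.08798.
\bibitem{MBB} U. Marquis, H. Berestycki, M. Barthelemy, FKPP fronts in quenched random media, arXiv:2605.14914.
\bibitem{Nadin10} G. Nadin, The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator, SIAM J. Math. Anal. 41 (2010).
\bibitem{Nadin15} G. Nadin, How does the spreading speed associated with the Fisher-KPP equation depend on random stationary diffusion and reaction terms?, Discrete Contin. Dyn. Syst. Ser. B 20 (2015); arXiv:1609.01441.
\bibitem{PF} L. Pastur, A. Figotin, Spectra of Random and Almost-Periodic Operators, Springer, 1992.
\bibitem{Polya} G. P\'olya, Two more inequalities between physical and geometrical quantities, J. Indian Math. Soc. 24 (1960).
\bibitem{RT} J. Rauch, M. Taylor, Potential and scattering theory on wildly perturbed domains, J. Funct. Anal. 18 (1975).
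\bibitem{Ruess1} J. Rue\ss, A variational formula for the Lyapunov exponent of Brownian motion in stationary ergodic potential, arXiv:1308.4351.
\bibitem{Ruess2} J. Rue\ss, Continuity results and estimates for the Lyapunov exponent of Brownian motion in random potential, arXiv:1404.1273.
\bibitem{Schroeder} C. Schroeder, Green's functions for the Schr\"odinger operator with periodic potential, J. Funct. Anal. 77 (1988).
\bibitem{SK} N. Shigesada, K. Kawasaki, Biological Invasions: Theory and Practice, Oxford University Press, 1997.
\bibitem{SKT} N. Shigesada, K. Kawasaki, E. Teramoto, Traveling periodic waves in heterogeneous environments, Theor. Popul. Biol. 30 (1986).
\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987).
\bibitem{Slepian} D. Slepian, The one-sided barrier problem for Gaussian noise, Bell System Tech. J. 41 (1962).
\bibitem{Nagy} B. Sz.-Nagy, \"Uber Parallelmengen nichtkonvexer ebener Bereiche, Acta Sci. Math. (Szeged) 20 (1959).
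\end{thebibliography}

\end{document}
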